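\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\at}{\tilde a}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\title{All-Order K-factors at Next-to-Leading Power\\
for Single-Inclusive Leptoproduction of Hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partonic cross sections for $\ell N\to hX$, with the scattered lepton unobserved, are
known to next-to-leading order (NLO). Near threshold, $w\to1$, they contain plus
distributions and, one power lower, logarithms of $1-w$. Both gluon channels and all
contributions of quasi-real photons start at this lower power. We derive its two highest
logarithms, $\alpha_s^n\ln^{2n-1}(1-w)$ and $\alpha_s^n\ln^{2n-2}(1-w)$, for every $n$ in
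the channels $q\to q$, $q\to g$ and $g\to q$, together with the two highest logarithms that
multiply the lepton-mass logarithm. The results are in closed form and exact in the
scattering angle. We give the NNLO coefficients explicitly and show that quasi-real photons
have K-factors that differ from that of the Born channel already at the double-logarithmic
level.
\end{abstract}

\section{Introduction}

In the process $\ell N\to hX$ a single hadron is detected at large transverse momentum and
the lepton is integrated over. It has the kinematics of $pp\to hX$ and a far simpler hard
scattering, which makes it a testing ground for the theory of spin asymmetries. Such tests
require control of the spin-averaged cross section. Hinderer, Schlegel and Vogelsang
computed it at NLO~\cite{HSV}, and found K-factors between $2.5$ and $3.5$ for HERMES and
JLab12~\cite{SHV}. They traced these to the threshold region and asked whether the
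perturbative series is under control.

Since then the NLO calculation has been extended to spin asymmetries~\cite{spin} and
reproduced~\cite{KVZ}, and the process has been formulated in joint QCD and QED
factorization~\cite{QW}. Higher fixed orders exist for jets~\cite{ABLP}, and for hadrons
when the lepton is observed~\cite{Dong}. Threshold logarithms have been resummed at leading
power for photoproduction~\cite{photo}, and also beyond it for semi-inclusive deep-inelastic
scattering integrated over the hadron's transverse momentum~\cite{SIDIS}. None of these
results gives the partonic cross sections for $\ell N\to hX$ beyond NLO.

The plus distributions in these cross sections follow from standard threshold
factorization. They occur only for $q\to q$ and do not depend on the lepton mass. Incoming
gluons, fragmenting gluons and the Weizs\"acker-Williams (WW) terms all enter at
next-to-leading power (NLP). NLP logarithms have been resummed for deep-inelastic scattering
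(DIS) and $e^+e^-$ annihilation~\cite{Vogt,ALV,refac} and for the Drell-Yan
process~\cite{LAV,DY}, and some NLP effects have been included for prompt
photons~\cite{prompt}. Our process has an additional source of such logarithms. The recoil
mass is small not only when all radiation is soft, but also when a \emph{hard} parton is
collinear to the unobserved lepton. This configuration has its own Sudakov factor. It has
two singular endpoints, at which either the lepton or the parton becomes soft.

In this paper we determine the two highest NLP logarithms to all orders in all three
channels. To our knowledge they were known only at NLO. The results are
Eqs.~(\ref{final})--(\ref{Xoff}). We work at the usual level of rigor of perturbative QCD,
assuming collinear factorization and the expansion by regions~\cite{BS}. The idea of fixing
NLP logarithms by the cancellation of poles between regions is due to Vogt and
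collaborators~\cite{Vogt,ALV} and was developed in Ref.~\cite{refac}. Our splitting of the
endpoint integrals is modeled on Ref.~\cite{thrust}.

\section{All-order calculation}

\subsection{Framework}

Let $l$, $k$ and $p$ be the momenta of the incoming lepton, the incoming parton $i$ and the
fragmenting parton $f$. As in Ref.~\cite{SHV} we set $s=(k+l)^2$, $t=(k-p)^2$, $u=(l-p)^2$,
$v=1+t/s$, $w=-u/(s+t)$ and
\begin{equation}
E_h\frac{d^3\sigma}{d^3P_h}=\frac1S\sum_{i,f}\int\frac{dx}{x}\int\frac{dz}{z^2}\,
f^{i/N}(x,\mu)\,D^{h/f}(z,\mu)\,\hat\sigma^{i\to f}(s,t,u,\mu).
\label{fact}
\end{equation}
Here $\hat\sigma^{i\to f}$ is the $\overline{\rm MS}$ cross section of order
$\alpha_{\rm em}^2$, including the WW term. Powers of the lepton mass $m$ are neglected at
fixed $w$. In $4-2\eps$ dimensions the lowest order is $\sigma_B\,\delta(1-w)$, with
\begin{equation}
\sigma_B=\frac{2\alpha_{\rm em}^2e_q^2}{sv}\left[\frac{1+v^2}{(1-v)^2}-\eps\right].
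\end{equation}
The recoil momentum $R=k+l-p$ has $R^2=sv\delta$, where $\delta=1-w$. We expand in $\delta$
at fixed $s$ and $0<v<1$. Until Section~3 we choose $\mu^2=Q^2\equiv-t$. We write
\begin{gather}
a=\frac{\alpha_s(\mu)}{\pi},\qquad b_0=\frac{11C_A-2n_f}{12},\qquad \Delta=C_A-C_F,\nn\\
\gamma_q=\tfrac34C_F,\qquad \gamma_g=b_0,\qquad \gamma=\gamma_g-\gamma_q,
\end{gather}
and $C_q=C_F$, $C_g=C_A$. We take the Laplace transform $\int_0^\infty d\delta\,e^{-N\delta}$
term by term and define $N_1=N$, $N_2=N/v$ and
\begin{equation}
L_{1,2}=\ln(N_{1,2}e^{\gamma_E}),\quad \ell_s=-L_1-L_2,\quad
\ell_J=-L_2-\ln(1-v),\quad L_m=\ell_J+\ln\frac{Q^2}{m^2}.
\label{logs}
\end{equation}
For $q\to q$ and $g\to q$ we put $L=L_1$ and $\lambda=-\ln v$. For $q\to g$ we put $L=L_2$
and $\lambda=\ln v$. In all cases $\ell_s=-2L-\lambda$. Finally, $\omega=\eps L$ and
$y=e^\omega$.

We assign \emph{weight} $-2$ to $a$, and weight $+1$ to $1/\eps$ and to each large
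logarithm, including $L_m$. The terms we want are those of weights $-1$ and $-2$ in the
coefficient of $1/N$. Sudakov factors are then needed at weights $0$ and $-1$. The symbol
$\simeq$ denotes equality to this accuracy.

Let $a(\ell)$ be the coupling at the squared scale $Q^2e^\ell$, so that
$a'=-\eps a-b_0a^2$, and let $A(\ell)=a_0e^{-\eps\ell}$ be the bare coupling in units of
that scale. For $\eps<0$ define
\begin{equation}
V(\ell)=\int_{-\infty}^\ell\! a\simeq-\frac A\eps-\frac{b_0A^2}{2\eps^2},\qquad
U(\ell)=\int_{-\infty}^\ell\! V\simeq\frac A{\eps^2}+\frac{b_0A^2}{4\eps^3}.
\end{equation}
Then $A=a\,e^{b_0V}$ and $U(\ell)=U(0)+\ell V(0)+F(\ell)$. The function $F$ is finite, and
at $\eps=0$
\begin{equation}
F(\ell)\simeq\tfrac12a\ell^2-\tfrac16b_0a^2\ell^3 .
\label{F}
\end{equation}
We need the bare squared quark form factor $H_2$, the soft function $\cS_c$ of the dipole
$(k,p)$ with color factor $c$, the jet function $J_r$ of a parton $r$, and the collinear
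counterterms $Z_i$. Their one-loop values and evolution equations~\cite{LP} give
\begin{align}
H_2&\simeq e^{-C_FU(0)+2\gamma_qV(0)}, & \cS_c&\simeq e^{cU(\ell_s)},\nn\\
J_r(\ell)&\simeq e^{C_rU(\ell)-\gamma_rV(\ell)}, & Z_i(L)&\simeq e^{(\gamma_i-C_iL)V(0)}.
\label{blocks}
\end{align}
At leading power the bare cross section is $\sigma_B$ times
\begin{equation}
H_2\,\cS_{C_F}=Z_q(L_1)Z_q(L_2)\,E_0,\qquad E_0\simeq\exp[C_FF(\ell_s)].
\label{E0}
\end{equation}

Each hard, collinear or soft integration scales as $1$, $y$ or $y^2$, respectively. A bare
cross section at order $a^n$ and at a given power of $1/N$ is therefore a polynomial of
degree at most $2n$ in $y$. The same holds for a squared $n$-loop amplitude with one soft
parton of momentum fraction $\zeta$, with $y$ replaced by $\zeta^{-\eps}$. This has the
following consequence.

\medskip\noindent\textbf{Lemma.} \emph{Let
$X=\sum_na^n\sum_{j=J}^{2n}c_{nj}(\eps)y^j$, with Laurent series $c_{nj}$, and let
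$Z=1+O(a)$ have weight at most $0$. If $X/Z$ has no pole of weight greater than $-J$, then
$X$ has weight at most $-J$.}

\smallskip\noindent\emph{Proof.} Otherwise take the lowest $n$ for which the highest pole
order $d$ among the $c_{nj}$ exceeds $2n-J$. Lower orders contribute only weights $\le-J$
to $X/Z$. Hence $\eps^{-d}\sum_j\bar c_jy^j$ is finite, where $\bar c_j$ is the coefficient
of $\eps^{-d}$ in $c_{nj}$. So $\sum_j\bar c_jy^j$ has a zero of order $d$ at $y=1$. But it
is $y^J$ times a nonzero polynomial of degree at most $2n-J<d$. \hfill$\square$

\medskip
It thus suffices to construct an expression that has the correct lowest powers of $y$ and
obeys collinear factorization.

\subsection{A hard parton collinear to the lepton}

Three final states have small $R^2$ at order $1/N$:
\begin{itemize}
\item[(a)] The lepton carries $R$ and all unobserved partons are soft. This gives powers
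$y^j$ with $j\ge2$.
\item[(b)] The lepton and the jet of a parton $r$ carry fractions $\xi=1-\zeta$ and $\zeta$
of $R$.
\item[(c)] The jet carries $R$ and the lepton momentum $l'$ is soft.
\end{itemize}
In (c) the lepton factors off as an integral of $1/(l\cdot l')$ at fixed $R\cdot l'$, which
is scaleless. A second hard parton in the recoil, or a resolved photon, costs another power
of $1/N$.

In (b) the two-body phase space already supplies the factor $1/N$, so QCD radiation
factorizes as at leading power. The recoil mass is
$R^2=m_J^2/\zeta+k_\perp^2/(\zeta\xi)+2R\cdot k_{\rm soft}$, where $m_J$ is the jet mass and
$k_\perp$ the relative transverse momentum of lepton and jet. The transform is therefore
\begin{gather}
\sigma^{(b)}=\frac{\sigma_B}{2N}\int_0^1d\zeta\,\xi^{-\eps}\,\cT_{if}(\zeta)\,\Phi(\zeta),
\label{regb}\\
\Phi(\zeta)=A(\ell_J+\ln\zeta)\,H(\zeta)\,J_r(\ell_J+\ln\zeta)\,\cS_c,\qquad
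c=\tfrac12(C_i+C_f-C_r).\nn
\end{gather}
Here $\cT_{if}$ is the squared tree amplitude and $H=1+O(a)$ contains its bare virtual
corrections.

For quark momenta $q_{1,2}$ and gluon momentum $g$, the squared tree amplitude at $\eps=0$
is proportional to
\begin{equation}
\frac{(q_1\cdot l)^2+(q_1\cdot l')^2+(q_2\cdot l)^2+(q_2\cdot l')^2}
{(l\cdot l')(q_1\cdot g)(q_2\cdot g)} .
\label{tree}
\end{equation}
Inserting $2k\cdot R=2p\cdot l=sv$, $2p\cdot R=s$ and $2l\cdot R=Q^2$ gives
\begin{align}
\cT_{qq}&=C_F(1-v)\frac{1+\xi^2}{\xi\zeta^2}=W\left(\frac1\xi+\frac2{\zeta^2}\right),\nn\\
\cT_{qg}&=vC_F\frac{1+\xi^2v^2+\zeta^2(1-v)^2}{(1+v^2)\,\xi\zeta},\qquad
\cT_{gq}=T_R\frac{v^2+\xi^2+\zeta^2(1-v)^2}{(1+v^2)\,\xi\zeta}.
\end{align}
The last two have the form $W/\xi+P/\zeta+G$, with the coefficients in
Table~\ref{tab}. As required, $W\sigma_B=(\alpha_{\rm em}/\pi)
\hat\sigma^{\gamma i\to f}_{\rm LO}(v,1)$ in the notation of Ref.~\cite{HSV}. For
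$\eps\ne0$ the residue $P$ becomes $P(1-\theta\eps)$, since it is proportional to the
$d$-dimensional splitting function at unit momentum fraction.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|cccccc}
$i\to f$ & $r$ & $c$ & $W$ & $G$ & $P$ & $\theta$\\\hline
$q\to q$ & $g$ & $C_F-\frac12C_A$ & $C_F(1-v)$ & $-2C_F(1-v)$ & & \\
$q\to g$ & $q$ & $\frac12C_A$ & $vC_F\frac{1+(1-v)^2}{1+v^2}$ &
 $-vC_F\frac{v^2+(1-v)^2}{1+v^2}$ & $vC_F$ & $1$\\
$g\to q$ & $\bar q$ & $\frac12C_A$ & $T_R\frac{v^2+(1-v)^2}{1+v^2}$ &
 $-T_R\frac{1+(1-v)^2}{1+v^2}$ & $T_R$ & $0$
\end{tabular}
\caption{Coefficients for the three channels. For $q\to q$, $G$ is the analytically
continued integral of $2W/\zeta^2$.\label{tab}}
\end{table}

At fixed $\zeta$ the two highest weights of $H$ are given by its infrared poles~\cite{IR},
\begin{equation}
H\simeq\exp\Big[\sum_{m<n}\mathbf T_m\!\cdot\!\mathbf T_n\,U(\ell_{mn})+2\gamma_qV(0)\Big].
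\label{Hpoles}
\end{equation}
The logarithms of the invariants are $\ell_{if}=0$, $\ell_{ir}=\ln\zeta+\ell_J+L_1$ and
$\ell_{fr}=\ln\zeta+\ell_J+L_2$. The corresponding color factors are $-c$, $c-C_i$ and
$c-C_f$. By Eq.~(\ref{blocks}), $U(0)$ cancels in $\Phi$ and the terms with $V(0)$ combine
to $Z_i(L_1)Z_f(L_2)$. In particular $\Phi(1)/(Z_iZ_f)\to aE_{if}$ as $\eps\to0$, where
\begin{equation}
E_{if}\simeq\exp\big[C_rF(\ell_J)-\gamma_rF'(\ell_J)+c\,F(\ell_s)\big].
\label{Eif}
\end{equation}
Other fixed values of $\zeta$ change this only at relative weight $-1$. All parts of
Eq.~(\ref{regb}) other than the $1/\xi$ and $1/\zeta$ endpoint terms therefore contribute
$aGE_{if}$ to the subtracted integral.

At $\xi\to0$ the photon virtuality $\xi Q^2$ vanishes, and $H(1)$ is the hard function of
photoproduction. The soft lepton supplies a factor $(1-\eps)\xi^{-1-\eps}$. The WW term
contains the same photoproduction cross section, multiplied by the bare photon distribution
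at unit momentum fraction, $(\alpha_{\rm em}/2\pi)[1/\eps+\ln(Q^2/m^2)-1]$~\cite{HSV}. In
units of $\sigma_B/2N$ their sum is
\begin{equation}
W\Phi(1)\left[-\frac{1-\eps}{\eps}
+e^{\eps\ell_J}\Big(\frac1\eps+\ln\frac{Q^2}{m^2}-1\Big)\right]
=W\Phi(1)\,[L_m+O(\eps)].
\label{lepton}
\end{equation}
It remains to treat the $1/\zeta$ terms together with region (a).

\subsection{The soft-quark endpoint}

Consider $q\to g$ or $g\to q$. Let $\ell=\ln\zeta+\ell_J+L$, so that $Q^2e^\ell$ is the
invariant formed by $r$ and the gluon. As $\zeta\to0$,
\begin{equation}
H\simeq H_2\exp\big[-\Delta\,U(\ell)+(\tfrac12C_A-C_F)\,U(2\ell+\lambda)\big].
\label{Hq}
\end{equation}
To see this, expand both sides in $\zeta^{-\eps}$. The zeroth power is the residue of the
quark propagator pole, which gives $H_2$. The first power is $H_2$ times the one-loop
collinear function for soft-quark emission. This function multiplies the amplitude by
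$1-\frac14\Delta A(\ell)[2/\eps^2+O(\eps^0)]$~\cite{thrust,BJV}, in agreement with
Eq.~(\ref{Hq}). Both sides also have the poles of Eq.~(\ref{Hpoles}). The Lemma with $J=2$
then gives Eq.~(\ref{Hq}).

We now define a trial cross section. Take Eq.~(\ref{regb}) plus the WW term, omit region
(a), and in the $1/\zeta$ term replace $\Phi$ for $\ell<-L$ by
\begin{equation}
H_2\,\cS_{C_F}\,a(\ell-L)\,\Psi(\ell-L),\qquad
\Psi(\tau)=e^{\Delta[U(\tau)-U(\tau+L)]+\gamma V(\tau)}.
\label{repl}
\end{equation}

\emph{The trial expression is correct for $j\le3$.} Integration up to $\ell=-L$ turns each
$e^{-\eps\ell}$ into $y$. Both $\Phi$ and its replacement equal
$H_2A(\ell-L)[1-\Delta A(\ell)/\eps^2+\dots]$, where the omitted terms give at least two
more powers of $y$. So the replacement affects only $j\ge4$. In region (a), $j=2$ and $j=3$
arise from one soft quark with no collinear loop or one collinear loop. The squared
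amplitude then depends on the quark's momentum only through a power of its product with the
gluon momentum. As in (c), the integral is scaleless.

\emph{The trial expression is correct for all $j$.} Let $\mathcal R$ be the bare cross
section divided by the leading-power one. Collinear factorization states that
\begin{equation}
\frac{Z_q(L)}{Z_g(L)}\,\mathcal R=\frac{\hat\sigma^{i\to f}}{\sigma_BE_0}
+\text{poles independent of }Q .
\label{ratio}
\end{equation}
At fixed $\mu$, $v$ and $m/Q$, the operator $Q^2\partial/\partial Q^2$ acts on $\mathcal R$
as $-\eps a_0\partial/\partial a_0$. Hence $\eps a_0\partial\mathcal R/\partial a_0$ is
$Z_g/Z_q$ times a finite function. The trial expression has the same property. Indeed, its
only part that is not $Z_g/Z_q$ times a finite function is the integral
$\int_{-\infty}^{-2L}d\tau\,a\Psi$. The derivative of this integral is the integrand at the
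upper limit, and $\Psi Z_q/Z_g$ is finite. By the Lemma with $J=4$, the derivative of the
difference between the true and the trial $\mathcal R$ has weight at most $-4$. The
difference itself thus has weight at most $-3$.

To evaluate the integral, put $\varphi=\omega/(1-e^{-\omega})$. The equation for $a(\ell)$
gives
\begin{equation}
\frac{d\ln\Psi}{d\tau}=\gamma a(\tau)-\Delta\int_0^Ld\ell\,a(\tau+\ell)
\simeq\gamma a(\tau)-\frac{\Delta L}{\varphi}a(\tau)
+\frac{b_0\Delta L^2}{2\varphi^2}a(\tau)^2 .
\end{equation}
By differentiating, and using $\Psi(-\infty)=1$, one verifies that
\begin{equation}
\int_{-\infty}^{\tau}a\Psi\simeq M-\Big[M+\frac{b_0a(\tau)}{2\Delta}\Big]\Psi(\tau),\qquad
M=\frac{\varphi}{\Delta L}+\frac{\gamma\varphi^2-\frac12b_0\omega\varphi}{(\Delta L)^2}.
\label{prim}
\end{equation}
By Eq.~(\ref{ratio}) we need the $\eps^0$ term $\Omega$ of $(1-\theta\eps)Z_q/Z_g$ times
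this integral at $\tau=-2L$. The part containing $\Psi$ is finite. In the other part we use
\begin{equation}
\frac{Z_q}{Z_g}\simeq e^{-\at/\omega}\left[1+\frac1{\Delta L}
\Big(\frac{\gamma\at}{\omega}+\frac{b_0\at^2}{2\omega^2}\Big)\right],\qquad
\at=a\Delta L^2 .
\end{equation}
For a power series $f(\omega)$, let $\langle f\rangle$ be the $\omega^0$ coefficient of
$e^{-\at/\omega}f$. Term by term,
\begin{equation}
\langle f/\omega\rangle=-\partial_{\at}\langle f\rangle,\qquad
\langle\omega f\rangle=-\int_0^{\at}\langle f\rangle,\qquad
\langle\omega f'\rangle=\at\,\partial_{\at}\langle f\rangle .
\end{equation}
Moreover $\varphi^2=\varphi-\omega\varphi'+\omega\varphi$, and $\langle\varphi\rangle$ is
Vogt's function~\cite{Vogt}
\begin{equation}
\cB(\at)=\sum_{n\ge0}\frac{B_n}{(n!)^2}\at^n=1-\frac\at2+\frac{\at^2}{24}+\dots,
\end{equation}
where $B_n$ are the Bernoulli numbers. With $I=\int_0^{\at}\cB$ these rules give
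\begin{align}
\Omega\simeq{}&\frac{\cB}{\Delta L}
+\frac{\gamma(\cB-2\at\cB'-I)+\frac12b_0(\at^2\cB''+I)+\theta\Delta I}{(\Delta L)^2}\nn\\
&-\left[\frac1{\Delta L}+\frac{\gamma}{(\Delta L)^2}+\frac{b_0a}{2\Delta}\right]
e^{\Delta[F(-2L)-F(-L)]+\gamma F'(-2L)} .
\label{Omega}
\end{align}
At the weights considered, the inverse powers of $\Delta$ and $L$ cancel on expansion:
\begin{equation}
\Omega\simeq a(\theta-2L)-a^2\Big[\tfrac{13}{12}\Delta L^3
+\big(\tfrac32C_F+\tfrac14\theta\Delta\big)L^2\Big]+O(a^3).
\label{Omexp}
\end{equation}

\subsection{The soft-gluon endpoint}

For $q\to q$ let $g$ be the gluon momentum, $s_k=2k\cdot g$ and $s_p=2p\cdot g$. The photon
virtuality is $Q^2+s_k-s_p$. Through first order in $g$, the Low-Burnett-Kroll
theorem~\cite{LBK} expresses the squared amplitude with hard loops as the eikonal factor
times the non-radiative one at shifted quark momenta. Hard loops therefore multiply the tree
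by $H_2$ taken at this virtuality. The tree follows from Eq.~(\ref{tree}), since the
$O(\eps)$ term in $\sigma_B$ is unaffected by the shift. It is the eikonal factor times
\begin{equation}
\sigma_B\Big[1-\kappa\Big(v\delta+\frac{s_k-vs_p}{Q^2}\Big)\Big],\qquad
\kappa=\frac{1+v}{1+v^2-\eps(1-v)^2}.
\label{LBK}
\end{equation}
In region (b) we have $s_k=vs_p=\zeta sv$, so $\cT_{qq}$ has no $1/\zeta$ term for any
$\eps$. Such a term arises only from the expansions of $\xi^{-\eps}$ and $H$. We claim that
\begin{equation}
H\simeq H_2\,e^{-\frac12C_AU(\ell_{ir}+\ell_{fr})}
\Big\{1+\zeta\,C_F\big[V(0)-V(\ln\zeta)\big]+O(\zeta^2)\Big\}.
\label{Hg}
\end{equation}

Decompose the partonic tensor into the structure functions of Collins and Soper~\cite{CS}.
The amplitude for a longitudinal photon is suppressed by one power of $g$, and that for the
transverse helicity forbidden at Born level by two. So only the trace and the $\cos\phi$
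structure function matter.

Relative to the tree, the $\cos\phi$ function is $g_\perp/Q$ times a series in $a$. Its
$a^n$ coefficient is a polynomial of degree at most $n$ in each of
$\eta_k=(s_k/Q^2)^{-\eps}$ and $\eta_p=(s_p/Q^2)^{-\eps}$. Phases $e^{\pm i\pi\eps}$ do not
affect its highest weight, which is odd under $\eta_k\leftrightarrow\eta_p$ by charge
conjugation. As in the Lemma, the first term of weight $\ge0$ would have to vanish to order
$2n$ at $\eta_k=\eta_p=1$. It would then be a multiple of $(\eta_k-1)^n(\eta_p-1)^n$, which
is even. So the weight is at most $-1$. In region (b), $\eta_k/\eta_p=1+O(\eps)$, and
antisymmetry lowers the weight to $-2$. This function can be dropped.

For the trace, the zeroth power of $\zeta^{-\eps}$ is $H_2$ at virtuality $\xi Q^2$, that
is, $H_2[1+\zeta C_FV(0)]$. The first power is $H_2$ times the one-loop collinear function
of Ref.~\cite{BBJV}, whose abelian part was found in Ref.~\cite{Bonocore}. Relative to the
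tree, and crossed to our kinematics, this function is
\begin{equation}
a_0\Big[\frac{C_F}{\eps}+O(\eps^0)\Big]\frac{s_p\eta_k-s_k\eta_p}{Q^2}.
\label{coll}
\end{equation}
At leading weight it equals $-\zeta C_FV(\ln\zeta)$. Both sides of Eq.~(\ref{Hg}) have the
poles of Eq.~(\ref{Hpoles}), so the claim follows from the Lemma with $J=2$.

Let $\Phi_0$ be $\Phi$ with the braces in Eq.~(\ref{Hg}) set to one. The $1/\zeta$ term of
Eq.~(\ref{regb}) is
\begin{equation}
\frac{\sigma_B}{N}\,C_F(1-v)\int_0^1\frac{d\zeta}{\zeta}\,\Phi_0(\zeta)
\Big\{\eps+C_F\big[V(0)-V(\ln\zeta)\big]\Big\}.
\label{zterm}
\end{equation}

We also need the $j=2$ term of region (a), which comes from one soft gluon and hard loops.
The terms linear in $s_k$ or $s_p$ are scaleless. The angular integral of the eikonal factor
is proportional to ${}_2F_1(1,1;1-\eps;1-\varrho)$, with $\varrho=(1-v)\delta/(1-v\delta)$.
Its part analytic in $\varrho$ belongs to region (b). The rest is
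$\Gamma(1-\eps)\Gamma(1+\eps)\varrho^{-1-\eps}(1-\varrho)^\eps$. Including the phase-space
factor $(sv\delta)^{-\eps}$, this gives
\begin{equation}
-\sigma_BH_2\,\frac{2C_Fa_0}{\eps}\,v^{-\eps}\,\delta^{-1-2\eps}
\big[1-(v\kappa+\eps)\delta\big].
\end{equation}
Its $1/N$ part is the $j=2$ term of
\begin{equation}
-\frac{2\sigma_B}{N}\,H_2\,\cS_{C_F}\,(v\kappa+\eps)\,C_FV(\ell_s).
\label{aterm}
\end{equation}

Put $\chi=-C_FV(0)$ and $\psi=-C_FF'(\ell_s)$. At leading weight $\chi=C_Fa/\eps$ and
$\psi=\chi(y^2-1)$. We build the trial cross section from Eq.~(\ref{regb}), the WW term and
Eq.~(\ref{aterm}), with two changes that affect only $j\ge4$. For $\zeta<e^{-L}$ we replace
$\Phi_0$ in Eq.~(\ref{zterm}) by $A(\ell_J+\ln\zeta)H_2\cS_{C_F}$, and we add
$(\sigma_B/N)H_2\cS_{C_F}(1+v)\chi^2y^4$. These two terms and Eq.~(\ref{aterm}) sum to
$(\sigma_B/N)H_2\cS_{C_F}Y$, with
\begin{equation}
Y\simeq2v\kappa(\chi+\psi)+(1+v)C_Fa\,y^2
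+\chi^2\big[(1-v)(y^2-\tfrac12y^3)+(1+v)y^4\big].
\label{Y}
\end{equation}
All other terms are $Z_q(L_1)Z_q(L_2)$ times finite functions.

We must check that this obeys collinear factorization, which is no longer a simple product
at order $1/N$. Let $f(N_1,N_2,Q^2)$ be the transform of $\hat\sigma/\sigma_B$. Changing
variables in Eq.~(\ref{fact}), the convolutions with the incoming and outgoing counterterms
$\Gamma_1$ and $\Gamma_2$ become, to this power,
\begin{align}
&\int\frac{dx}x\,\Gamma_1(x)\,e^{-N_1(1-x)}f(xN_1,xN_2,xQ^2),\nn\\
&\int\frac{dz}z\,\Gamma_2(z)\,e^{-N_2(1-z)}\,[1-2\kappa(1-z)]\,
f\big(N_1-N_2(1-z),\,zN_2,\,Q^2/z\big).
\label{conv}
\end{align}
To our accuracy the spacelike (upper sign) and timelike (lower sign) splitting functions
have the moments $a\gamma_q-aC_F[L_i+1/(2N_i)]\mp a^2C_F^2L_i/N_i$~\cite{DMS}. Using
$e^{-N(1-x)}/x=x^{N-1}[1+\frac12N(1-x)^2+\dots]$, we obtain
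\begin{equation}
\int\frac{dx}x\,\Gamma_i(x)\,e^{-N_i(1-x)}\simeq
Z_q(L_i)\Big[1+\frac{\chi^2(1\pm\omega)}{2N_i}\Big].
\end{equation}
A factor $1-x$ or $1-z$ in Eq.~(\ref{conv}) acts as $-\chi/N_i$. Also
$\partial\ln E_0/\partial L_i=-\partial\ln E_0/\partial\ln Q^2=\psi$ at leading weight.
Applied in turn to $E_0$, the two convolutions thus produce the relative corrections
\begin{equation}
\frac{\chi}{N_1}\Big[\frac{1+\omega}2\chi+\psi\Big]
+\frac{\chi}{N_2}\Big[\frac{1-\omega}2\chi+2\kappa+2\psi+\frac{\chi+\psi}{v}\Big]
\equiv\frac{Y_Z}{N}.
\end{equation}
Subtracting them from Eq.~(\ref{Y}) leaves
\begin{align}
Y-Y_Z\simeq{}&2v\kappa\psi+(1+v)C_Fa\,y^2\nn\\
&+\chi^2\Big[(1-v)\Big(y^2-\frac{y^3}2-\frac{1+\omega}2\Big)+(1+v)(y^2-1)^2\Big].
\label{YmZ}
\end{align}
The square bracket equals $\frac14(15+17v)\omega^2+O(\omega^3)$, so Eq.~(\ref{YmZ}) is
finite. The trial cross section therefore obeys collinear factorization and is correct for
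$j\le2$. By the Lemma with $J=3$ it is correct at weights $-1$ and $-2$.

\subsection{Final results}

Since $e^{-\eta L_1}/N$ is the transform of $\delta^\eta[1+O(\eta^2)]$, we return to
$w$ by substituting
\begin{equation}
L_1=-\ln(1-w),\qquad L_2=-\ln\big(v(1-w)\big),\qquad L_m=\ln\frac{sv(1-w)}{m^2}
\end{equation}
in Eq.~(\ref{logs}). From here on $\eps=0$, so that $\kappa=(1+v)/(1+v^2)$. Up to terms that
vanish as $w\to1$, the partonic cross sections are
\begin{equation}
\hat\sigma^{i\to f}=\sigma_B\Big[\mathcal D_{if}+\tfrac12\rho_{if}\Big],\qquad
\rho_{if}\simeq a\,(WL_m+G)\,E_{if}+X_{if}.
\label{final}
\end{equation}
The term $\mathcal D_{if}$ is present only for $q\to q$. It consists of $\delta(1-w)$ and
the plus distributions, with coefficients independent of $w$, and its transform is $E_0$.
Equation~(\ref{YmZ}) and the range $\zeta>e^{-L}$ of Eq.~(\ref{zterm}) give
\begin{align}
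X_{qq}=C_FE_0\bigg\{&-4v\kappa F'(\ell_s)+2(1+v)\,a\nn\\
&+C_Fa^2L^2\Big[\frac{15+17v}2+2(1-v)\int_0^1d\tau\,\tau\,
e^{-\frac12C_AaL^2(1-\tau)^2}\Big]\bigg\}.
\label{Xqq}
\end{align}
For $q\to g$ and $g\to q$, Eq.~(\ref{Omega}) and the range $\ell>-L$ of the $1/\zeta$ term
give
\begin{align}
X_{if}&=P\Big[E_0\,\Omega+a\int_{-L}^{\ell_J+L}d\ell\;e^{\mathcal E(\ell)}\Big],\nn\\
\mathcal E(\ell)&=-\Delta F(\ell)+(\tfrac12C_A-C_F)F(2\ell+\lambda)
+C_FF(\ell-L)-\gamma_qF'(\ell-L)+\tfrac12C_AF(\ell_s).
\label{Xoff}
\end{align}
The functions $F$, $E_0$ and $E_{if}$ are given in Eqs.~(\ref{F}), (\ref{E0}) and
(\ref{Eif}), and the coefficients in Table~\ref{tab}. At every order $a^n$ these formulas
give the exact coefficients of $L^{2n-1}$, $L^{2n-2}$, $L_mL^{2n-2}$ and, for $n\ge2$,
$L_mL^{2n-3}$.

\section{K-factors}

In moment space the ratio of a partonic cross section to the Born term is
$E_0+\rho_{qq}/2N$ for $q\to q$, and $\rho_{if}/2N$ for the other two channels. We write
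$\rho_{if}=\sum_na^n\rho^{(n)}_{if}$. At NLO we find
\begin{align}
\rho^{(1)}_{qq}&=C_F\Big[(1-v)L_m-4v\kappa\ln\big(v(1-w)^2\big)+4v\Big],\nn\\
\rho^{(1)}_{if}&=WL_m+G+P\Big[\ln\frac{sv(1-w)}{Q^2}+\theta\Big]\qquad(i\ne f).
\label{NLO}
\end{align}
Let $\ell_1=\ell_J+L$, which is $\ln[v/(1-v)]$ for $q\to q$ and $g\to q$, and $-\ln(1-v)$
for $q\to g$. The NNLO terms are
\begin{align}
\rho^{(2)}_{qq}\simeq{}&(WL_m+G)\big(2C_F-\tfrac12C_A\big)L^2
+WL_m\big[b_0-C_A\ell_1+(2C_F-C_A)\lambda\big]L\nn\\
&+16v\kappa C_F^2L^3
+\Big[8v\kappa C_F(b_0+3C_F\lambda)+\tfrac12(25+23v)C_F^2\Big]L^2,\\[2mm]
\rho^{(2)}_{if}\simeq{}&(WL_m+G)\big(C_A+\tfrac12C_F\big)L^2
+WL_m\big[\tfrac34C_F-C_F\ell_1+C_A\lambda\big]L
+P\,\frac{C_A-27C_F}{12}L^3\nn\\
&+P\Big[\big(C_A+\tfrac12C_F\big)\ell_1+\big(\tfrac12C_A-3C_F\big)\lambda
-\tfrac38C_F+\tfrac14\theta(9C_F-C_A)\Big]L^2\qquad(i\ne f).
\end{align}

There are three checks of the calculation. First, in the notation of Refs.~\cite{HSV,SHV},
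the coefficient of $\ln(1-w)$ in Eq.~(\ref{NLO}) corresponds to
\begin{equation}
C_1^{q\to q}(v,w=1)=\frac{1-9v-7v^2-v^3}{(1-v)^2}.
\end{equation}
This agrees with Appendix~A of Ref.~\cite{HSV}.

Second, only the coefficient of $y^4$ was chosen freely in Eq.~(\ref{Y}), yet both the
double and the single pole cancel in Eq.~(\ref{YmZ}). This tests Eq.~(\ref{coll}) against
the two-loop splitting functions.

Third, no off-diagonal splitting function beyond one loop was used as input. It is therefore
predicted, as $-a\,\partial/\partial a$ of the residue of the simple pole in
Eq.~(\ref{ratio}). From Eq.~(\ref{prim}) we obtain, in units of $T_R/2N$ for $g\to q$ and
$C_F/2N$ for $q\to g$,
\begin{equation}
a\cB+a^2L\Big[(2\gamma_q-b_0)\Big(\cB'+\frac{I}{2\at}\Big)
+\frac{b_0}2\at\cB''+\theta\Delta\frac I\at\Big].
\end{equation}
For $\theta=0$, summed over $2n_f$ quarks and antiquarks, this reproduces the two highest
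logarithms of Eq.~(3.4) of Ref.~\cite{ALV} to all orders. At two loops the term with
$\theta$ gives the difference between the timelike and spacelike functions in Eq.~(4.2) of
that paper. We also note that the leading logarithms of $E_0\Omega$ have the form found for
the Drell-Yan process in Ref.~\cite{LAV}.

For a general scale $\mu\sim Q$, the evolution equations add to $\rho_{if}$ the term
\begin{equation}
a\ln\frac{Q^2}{\mu^2}\Big[-(C_i+C_f)L\,\rho_{if}+E_0\,\Pi_{if}\Big],
\end{equation}
where $\Pi_{qq}=-4v\kappa C_F$ and $\Pi_{if}=P\cB(\at)$ otherwise.

The result has a direct consequence for quasi-real photons. By Eq.~(\ref{final}), the
K-factor of the lepton-mass logarithm, relative to its NLO value, is $E_{if}$. With
$C_F=4/3$ and $C_A=3$ the double logarithms are
\begin{equation}
E_0\sim e^{\frac83aL^2},\qquad E_{qq}\sim e^{\frac76aL^2},\qquad
E_{qg}\sim E_{gq}\sim e^{\frac{11}3aL^2}.
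\end{equation}
Relative to the Born channel, higher orders suppress this logarithm by $e^{-3aL^2/2}$ for
$q\to q$ and enhance it by $e^{aL^2}$ in both gluon channels. As an illustration, for
$a=0.1$ and $L=2$ these factors are about $0.55$ and $1.5$. Rescaling the whole NLO cross
section by one threshold factor would therefore miss the leading behavior of the
difference between electron and muon beams.

\section{Conclusions}

We have extended the threshold behavior of the NLO cross sections of Refs.~\cite{HSV,SHV}
for $\ell N\to hX$ to all orders in $\alpha_s$ at next-to-leading power. The closed
formulas (\ref{final})--(\ref{Xoff}) give the two highest logarithms in each of the three
channels, with and without the lepton-mass logarithm, for any scattering angle. The central
element is the region in which a hard parton is collinear to the unobserved lepton. One of
its endpoints produces the Weizs\"acker-Williams terms, with their own Sudakov factors. The
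other, together with one-gluon emission and collinear factorization, fixes the soft
radiation.

This is not a complete NNLO calculation. At that order the single logarithms and constants
at next-to-leading power remain unknown, as do the terms that vanish at threshold. We have
also not convolved the results with parton distributions and fragmentation functions, so we
give no hadronic K-factors for HERMES, JLab12 or COMPASS. Such predictions can be obtained by
adding the terms of order $\alpha_s^2$ and higher in Eq.~(\ref{final}) to the NLO cross
section.

\end{document}
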